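\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pol}{\mathcal{P}}
\newcommand{\bd}{\partial\mathcal{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\spath}{\mathrm{sp}}

\title{Maximum Witness Set in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Points of a polygon form a \emph{witness set} if no point of the polygon sees two of them. Jana, Pal, and Roy recently showed how to find a largest witness set in $\oo(\rho^4n^6\log n)$ time, for a simple polygon in general position with $n$ vertices and $\rho$ reflex vertices.

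We give a deterministic algorithm with running time $\oo(n+\rho k^2+\rho k\log^3\rho)$, where $k\le\rho$ is the size of the optimum. This is at most $\oo(n+\rho^3)$, and general position is not needed. A reduction from clique detection shows that, under the combinatorial clique hypothesis, no combinatorial algorithm improves the term $\rho k^2$ by a polynomial factor. With fast matrix multiplication and randomization we go below the cubic bound and solve the problem in $\oo(n+\rho^{2.85})$ time.
\end{abstract}

\section{Introduction}

Two points of a polygon $\pol$ \emph{see} each other if the segment between them is contained in $\pol$. We write $\Vis(p)$ for the set of points that $p$ sees. The \textsc{Art Gallery} problem is to cover $\pol$ by as few regions $\Vis(p)$ as possible. The corresponding packing problem asks for many points with pairwise disjoint regions. Such points form a \emph{witness set}. Each witness needs a guard of its own, so a witness set certifies a lower bound on the number of guards.

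\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Maximum Witness Set}\\
\textbf{Input:} A simple polygon $\pol$ with $n$ vertices, $\rho$ of which are reflex.\\
\textbf{Output:} A witness set of $\pol$ of the largest possible size $k$.
\end{minipage}}
\end{center}

\subsection{Motivation and Related Work}

Amit, Mitchell, and Packer~\cite{AMP10} used witness sets to measure the quality of guarding heuristics. Exact algorithms came first for special classes. Daescu et al.~\cite{DFMPS19} solved monotone mountains in linear time. Das et al.~\cite{DDJPR25} obtained the bound $\rho^{\oo(k)}n^{\oo(1)}$ for monotone polygons. Das, Mondal, and Roy~\cite{DMR26} obtained $\oo(n\log n+\rho^2(n+\rho^2))$ for weak visibility polygons.

For arbitrary simple polygons, Jana et al.~\cite{JPRR26} gave an algorithm whose exponent depends on $k$. Jana, Pal, and Roy~\cite{JPR26} then removed this dependence. Their algorithm takes $\oo(\rho^4n^6\log n)$ time on a real RAM and assumes that no three vertices are collinear. To our knowledge this is the best previous bound. In the worst case it is $\oo(n^{10}\log n)$, which raises the following question.

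\begin{quote}
\emph{How fast can a maximum witness set be found, and which part of the problem determines the running time?}
\end{quote}

\subsection{Our Results and Method}

As in~\cite{JPR26}, we work on a real RAM. Our algorithms accept collinear vertices and are not given $k$.

\begin{theorem}\label{thm:main}
A maximum witness set of a simple polygon can be computed deterministically in $\oo(n+\rho k^2+\rho k\log^3\rho)$ time, and hence in $\oo(n+\rho^3)$ time.
\end{theorem}

All the geometry fits in $\oo(n+\rho k\log^3\rho)$ time. The term $\rho k^2$ comes from a single recurrence on intervals, which can be accelerated. Let $\omega<2.372$ be the exponent of matrix multiplication~\cite{ADVXXZ25}.

\begin{theorem}\label{thm:fast}
For every fixed $\varepsilon>0$, a randomized algorithm computes a maximum witness set of a simple polygon in $\oo(n+\rho^{1+\omega/4+\varepsilon}k^{5/4})$ time. In particular, $\oo(n+\rho^{2.85})$ time suffices.
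\end{theorem}

Our last result is evidence that algebraic tools are needed for such a speedup.

\begin{theorem}\label{thm:lower}
Let $0<\delta\le1$ and $c\ge1$. Suppose that $k$ can be computed in $\oo(n^c)$ time for simple polygons with $k\le n^\delta$ and integer coordinates of size $\oo(n^4)$. Then, for every fixed $t$, a clique on $3t$ vertices in an $N$-vertex graph can be detected in time $\oo(N^{3tc/(1+2\delta)+c/\delta})$. The reduction is combinatorial.
\end{theorem}

The \emph{combinatorial clique hypothesis} says that no combinatorial algorithm detects cliques of a fixed size $q\ge3$ in $\oo(N^{q-\varepsilon})$ time; see~\cite{ABV18}. The word ``combinatorial'' has its usual informal meaning and excludes methods such as fast matrix multiplication. Under this hypothesis, Theorem~\ref{thm:lower} forces $c\ge1+2\delta$ for combinatorial algorithms. Theorem~\ref{thm:main} attains $c=1+2\delta$ for every $\delta$. The version of the hypothesis for unrestricted algorithms has recently been reported to be false (see~\cite[Section~1.3]{Rect26}). We do not use it, and we do not claim that the exponent in Theorem~\ref{thm:fast} is optimal.

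\medskip\noindent
\emph{Intervals on the boundary.}
We take the outline of the dynamic program from~\cite{JPR26}. Windows arrange the witnesses in a tree, subproblems are indexed by their number of witnesses, only an extremal window is kept at each reflex vertex, and subproblems are combined by interval scheduling. A similar recursion is classical for circle graphs~\cite{Gav73}. We root everything at one fixed vertex, so that each point of $\pol$ is described by one interval of the boundary and one weight.

\medskip\noindent
\emph{A short formula for the weight.}
The algorithm of~\cite{JPR26} inspects an arrangement with $\oo(\rho^2n^4)$ cells in each round. We build no arrangement. The boundary intervals that can hold $\beta$ witnesses are all pierced by $\oo(k/\beta)$ points. This lets us write the weight as a signed sum over $\oo(k\log n)$ families, each consisting of disjoint subpolygons cut off by segments.

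\medskip\noindent
\emph{Reduction to one dimension.}
At most one member of each family contains the root. We show that a witness can be pushed away from the root until it reaches the boundary of $\pol$ or is about to leave one of these members. It is therefore enough to search the boundary and $\oo(k\log n)$ segments.

\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:nest} collect the geometric facts. Section~\ref{sec:dp} gives the recurrence and the weight formula. Sections~\ref{sec:alg}, \ref{sec:fast} and~\ref{sec:lower} prove the three theorems in order.

\section{Preliminaries}\label{sec:prelim}

The polygon $\pol$ is closed. A convex polygon has $k=1$, so we assume $\rho\ge1$. Let $\spath(p,q)$ be the shortest path from $p$ to $q$ in $\pol$. It is the unique locally shortest path, and it turns only at reflex vertices. By following a shortest path to a reflex vertex, we find that every point sees some reflex vertex. Hence $k\le\rho$.

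Orient $\bd$ counterclockwise. For a reflex vertex $u$ and a point $p\ne u$, let $\theta_u(p)$ be the angle from the outgoing edge of $u$ to the first segment of $\spath(u,p)$, measured through $\pol$. By local optimality, $\spath(p,q)$ turns at $u$ if and only if $|\theta_u(p)-\theta_u(q)|>\pi$.

\begin{definition}
Put
\[
S^+(u,p)=\{q\ne u:\theta_u(q)>\theta_u(p)+\pi\},\qquad
S^-(u,p)=\{q\ne u:\theta_u(q)<\theta_u(p)-\pi\}.
\]
At most one of these sets is nonempty. Their union $S(u,p)$, if nonempty, is a \emph{shadow}. The \emph{arc} of a shadow $S$ is $A(S)=S\cap\bd$.
\end{definition}

Note that $q\in S^+(u,p)$ if and only if $p\in S^-(u,q)$.

\begin{lemma}\label{lem:shadow}
A shadow $S=S(u,p)$ is cut off from $\pol$ by a segment $c=[u,h]$, its \emph{base}, which prolongs the last segment of $\spath(p,u)$ and is disjoint from $S$. The set $S\cup c$ is a simple polygon with angles less than $\pi$ at $u$ and $h$. The arc $A(S)$ is open and runs from $u$ to $h$, counterclockwise for $S^-$ and clockwise for $S^+$. Moreover:
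\begin{enumerate}
\item A segment in $\pol$ can enter $S$ only from a point of $c$, and only in a direction pointing strictly to the side of $c$ on which $S$ lies.
\item A segment in $\pol$ with both ends in $S$ lies in $S$. A shortest path with both ends outside $S$ avoids $S$.
\item A shortest path that starts in $S$ meets $c$ at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry let $S=S^+(u,p)$. Follow the ray from $u$ at angle $\theta_u(p)+\pi$. Let $h$ be its first point after $u$ at which an edge arrives from strictly left of the ray. A thin strip to the left of $c=[u,h]$ is free of edges. So $c$ and the clockwise arc from $u$ to $h$ bound a simple polygon $T\subseteq\pol$ with angles less than $\pi$ at $u$ and $h$. The boundary may touch $c$ from the right.

A shortest path that meets $c$ twice follows $c$ in between. It cannot turn from running along $c$ into $T\setminus c$, because such a turn could be shortened within $T$. Hence $\spath(u,q)$ starts into $T\setminus c$ exactly when $q\in T\setminus c$. This gives $S=T\setminus c$, statement~(3), and the second half of~(2). Near every point of $c$, the set $S$ lies strictly to the left, which gives~(1). If a segment with both ends in $S$ had a point outside $S$, it would enter $S$ in two opposite directions, contrary to~(1).
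\end{proof}

By~(2), a shadow meets a segment in an initial or a final part. In particular, \emph{a segment meets at most two members of a family of disjoint shadows, namely those that contain its ends.}

For $w\in\pol$, classify the points hidden from $w$ by the first turn of their shortest path from $w$. This shows that $\pol\setminus\Vis(w)$ is the disjoint union of the shadows $S(u,w)$ with $u$ visible from $w$.

\begin{definition}
These shadows are the \emph{pockets} of $w$. Their arcs are the \emph{gaps} of $w$, and $u$ is the \emph{anchor} of the gap $A(S(u,w))$. The \emph{trace} of $w$ is $\Tr(w)=\Vis(w)\cap\bd$. Thus the gaps are the components of $\bd\setminus\Tr(w)$.
\end{definition}

\begin{lemma}\label{lem:three}
Let $w$ lie on a segment $[w_1,w_2]\subseteq\pol$. Each gap of $w$ is entirely hidden from $w_1$ or entirely hidden from $w_2$.
\end{lemma}

\begin{proof}
Let $S$ be the corresponding pocket and $c$ its base. The point $w$ is on the line of $c$ but not in $c$. Neither $w_i$ is in $S$. If $w_i$ sees a point of $S$, then by Lemma~\ref{lem:shadow}(1) it lies in $c$ or strictly on the side of that line opposite to $S$. If this held for both $w_i$, it would hold for $w$.
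\end{proof}

We use two standard data structures. After $\oo(n)$ preprocessing, which includes a triangulation~\cite{Cha91}, one can find the first segment of any shortest path~\cite{GH89} and answer a ray-shooting query~\cite{GHLST87} in $\oo(\log n)$ time. Infinitesimally displaced queries are handled symbolically. So the base and the arc of $S(u,p)$ take $\oo(\log n)$ time: we shoot from $u$ along the base, turned infinitesimally into the shadow.

\section{Nesting of Witnesses}\label{sec:nest}

Fix a convex vertex $o$, the \emph{root}. Parametrize $\bd$ counterclockwise by $[0,n]$, with the vertices at the integers and with $0$ and $n$ both standing for $o$.

\begin{definition}
A gap is \emph{inner} if it does not contain $o$. The \emph{span} $I(w)$ is $[0,n]$ if $w$ sees $o$. Otherwise it is the closed interval complementary to the gap that contains $o$. For real $x,y$, the \emph{value} $f(x,y)$ of the open interval $(x,y)$ is the largest size of a witness set whose spans all lie in $(x,y)$. The \emph{weight} of a point $w$ is
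\[
G(w)=1+\sum_{Q\text{ inner gap of }w}f(Q).
\]
\end{definition}

In the language of~\cite{JPR26}, the span is the boundary arc of the cap whose window faces $o$.

\begin{lemma}\label{lem:nest}
We have $\Vis(v)\cap\Vis(w)=\emptyset$ if and only if $I(v)$ and $I(w)$ are disjoint, or the span of one point lies in an inner gap of the other.
\end{lemma}

\begin{proof}
First, the regions are disjoint if and only if $\Tr(v)$ lies in one gap of $w$. Indeed, if they are disjoint, the connected set $\Vis(v)$ lies in one pocket of $w$. Conversely, every point of $\Vis(v)$ lies on a segment in $\pol$ through $v$ with both ends in $\Tr(v)$, and Lemma~\ref{lem:shadow}(2) keeps this segment in the pocket.

The ``if'' direction follows. Now let the regions be disjoint. If one trace lies in an inner gap of the other point, so does the span. Otherwise the endpoints of each span lie outside the other span, and the spans are disjoint.
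\end{proof}

Consequently, the value of an interval is at least the total value of any disjoint subintervals. Also, every $w$ belongs to a witness set of size $G(w)$ whose spans lie in $I(w)$.

Visibility is a closed relation on the compact set $\pol\times\pol$. So $\Vis(w')$ lies in any given neighborhood of $\Vis(w)$ once $w'$ is close enough to $w$. Therefore a witness set with spans in $(x,y)$ remains one under small perturbations, and we may move it off any finite set of lines.

\paragraph{Sectors.}
Let $r(w)$ be the last vertex at which $\spath(o,w)$ turns, or $o$ if there is no turn. At $r=o$, consider all directions into $\pol$. At a reflex vertex $r$, consider the directions into $S(r,o)$. Cut each of these ranges at the directions of the reflex vertices $u$ with $r(u)=r$. This leaves $\oo(\rho)$ open intervals of directions.

For $\theta$ in such an interval, let $a(\theta)$ be the first boundary point in direction $\theta$ from $r$. It is not a reflex vertex, so it moves continuously along an open arc of $\bd$, the \emph{far arc}. We call the segment $(r,a(\theta)]$ a \emph{ray}, and the union of these rays a \emph{sector} with \emph{apex} $r$. All points $w$ of the sector have $r(w)=r$. The sectors are disjoint, and the points they miss lie on finitely many shortest paths from $o$. Up to their sides, they are unions of triangles of the shortest path map of $o$. They can be built in $\oo(n)$ time with $\oo(\log n)$ point location~\cite{GHLST87}.

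If $r\ne o$, the gap of $w$ that contains $o$ is $A(S(r,w))$. So in every sector, all points of a ray have the same span $I(\theta)$. This span has $r$ as an endpoint and is monotone in $\theta$ under inclusion.

\section{The Dynamic Programming}\label{sec:dp}

\subsection{The table}

\begin{definition}
The \emph{terminals} are $-1$, $0$, and the reflex vertices. For a terminal $x$ and $\alpha\ge1$, put
\[
R_x(\alpha)=\inf\{y:f(x,y)\ge\alpha\},\qquad L_x(\alpha)=\sup\{y:f(y,x)\ge\alpha\}.
\]
These numbers form \emph{row} $\alpha$ of the table. We also put $R_x(0)=L_x(0)=x$.
\end{definition}

Since spans are closed, $f(x,y)\ge\alpha$ holds exactly when $y>R_x(\alpha)$. The entries $R_x(\alpha)$ are nondecreasing in $x$ and in $\alpha$, and $R_{-1}(\alpha)$ is finite exactly when $\alpha\le k$. For $x\ge0$ and $\alpha\ge1$, a finite entry lies in $(x,n)$, because each span involved contains a reflex vertex and avoids $o$. Statements about $R$ have mirror images for $L$, which we use without comment.

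\begin{definition}\label{def:valid}
A finite set $\cJ_\alpha$ of closed intervals, called \emph{records}, is \emph{valid} if:
\begin{enumerate}
\item every open interval that contains a record contains $I(w)$ for some $w$ with $G(w)\ge\alpha$;
\item for all $w$ outside a finite union of lines, $G(w)\ge\alpha$ implies that $I(w)$ contains a record.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rec}
If $\cJ_1,\dots,\cJ_\alpha$ are valid, then
\begin{equation}\label{eq:rec}
R_x(\alpha)=\min\{\,b:\ 1\le\gamma\le\alpha,\ [a,b]\in\cJ_\gamma,\ a>R_x(\alpha-\gamma)\,\}.
\end{equation}
\end{lemma}

\begin{proof}
Take a record from the right-hand side, and numbers with $R_x(\alpha-\gamma)<a'<a$ and $y>b$. Then $f(x,a')\ge\alpha-\gamma$ and $f(a',y)\ge\gamma$. So $f(x,y)\ge\alpha$, and thus $R_x(\alpha)\le b$.

Conversely, let $y>R_x(\alpha)$. Choose $\alpha$ witnesses with spans in $(x,y)$, off the exceptional lines of $\cJ_1,\dots,\cJ_\alpha$. Let $w$ be the one whose span ends last, and let $\gamma$ of the spans lie in $I(w)$. By Lemma~\ref{lem:nest}, $G(w)\ge\gamma$ and the other $\alpha-\gamma$ spans lie in $(x,\min I(w))$. So $I(w)$ contains a record $[a,b]\in\cJ_\gamma$, and it satisfies $a>R_x(\alpha-\gamma)$ and $b<y$.
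\end{proof}

\subsection{The weight formula}

To compute $\cJ_\alpha$ from the earlier rows, we use the truncated weight
\[
G_\alpha(w)=1+\sum_{Q\text{ inner gap of }w}\min\{f(Q),\alpha-1\}.
\]
Clearly $G_\alpha(w)\ge\alpha$ if and only if $G(w)\ge\alpha$.

\begin{lemma}\label{lem:markers}
Let $1\le\beta\le k$. From row $\beta$ one can compute, in $\oo(\rho)$ time, \emph{markers} $0=z_0<z_1<\dots<z_m<n$ with $m\le2k/\beta$, such that every open subinterval of $(0,n)$ of value at least $\beta$ contains a marker.
\end{lemma}

\begin{proof}
Put $x_0=0$. Let $y_i=R_{x_{i-1}}(\beta)$, and let $x_i$ be the first reflex vertex with $x_i\ge y_i$. Stop when $y_i$ is infinite or $x_i$ does not exist. The markers are the distinct finite numbers obtained. The interval $(x_{i-1},y_i)$ has value less than $\beta$, and an interval without reflex vertices has value $0$. This proves the piercing property.

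To count the markers, go through the finite $y_i$ from last to first. For each, choose $\beta$ witnesses whose spans start after $x_{i-1}$ and end before all spans chosen so far. This is possible because those spans start strictly after $y_i$. We obtain a witness set, so there are at most $k/\beta$ finite $y_i$.
\end{proof}

\begin{definition}
Fix $\beta$ and one of its markers $z_j$ with $j\ge1$. An open arc of $\bd$ is \emph{old} if it contains $z_j$ and at least one of $z_{j-1}$ and $o$. It is \emph{heavy} if it is old, or if it contains $z_j$, avoids $o$, and has value at least $\beta$. Let $X_{\beta,j}$ be the set of points with a heavy gap, and $Y_{\beta,j}\subseteq X_{\beta,j}$ the set of points with an old gap.
\end{definition}

A point $w$ lies in $X_{\beta,j}\setminus Y_{\beta,j}$ exactly when $z_j$ is the first marker in an inner gap of $w$ of value at least $\beta$. By Lemma~\ref{lem:markers}, each such gap has a first marker. Hence, for every $w\in\pol$,
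\begin{equation}\label{eq:weight}
G_\alpha(w)=1+\sum_{\beta=1}^{\alpha-1}\sum_{j\ge1}\bigl(\mathbf 1[w\in X_{\beta,j}]-\mathbf 1[w\in Y_{\beta,j}]\bigr).
\end{equation}

\begin{lemma}\label{lem:family}
Given row $\beta$, each of $X_{\beta,j}$ and $Y_{\beta,j}$ can be written in $\oo(\rho\log n)$ time as a disjoint union of at most $\rho$ shadows.

Moreover, let $w\in X_{\beta,j}\setminus Y_{\beta,j}$, and let $Q$ be its gap containing $z_j$. If $w'$ lies in the same shadow of $X_{\beta,j}$ as $w$, then $Q$ contains an open interval of value at least $\beta$ that is hidden from $w'$.
\end{lemma}

\begin{proof}
For a reflex vertex $u\ne z_j$, let $E_u$ be the set of points $p\ne u$ for which $A(S(u,p))$ is heavy. Every gap of $p$ has the form $A(S(u,p))$, and every such arc lies in a gap of $p$. An arc that contains a heavy arc is heavy. So $X_{\beta,j}=\bigcup_uE_u$.

Walk counterclockwise from $u$, not counting $u$ itself. Let $y^+$ be the first point by which we have met both $z_j$ and one of $z_{j-1}$, $o$, and $R_u(\beta)$. An open arc that leaves $u$ counterclockwise is heavy exactly when it contains $y^+$. Define $y^-$ in the same way, walking clockwise and using $L_u(\beta)$. The symmetry of shadows gives
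\[
E_u=S^+(u,y^+)\cup S^-(u,y^-),\qquad S^\pm(u,y^\pm)\subseteq S^\pm(u,z_j).
\]
So $E_u$ is empty or a single shadow, and we find it in $\oo(\log n)$ time.

Suppose that $p\in E_u\cap E_{u'}$ with $u\ne u'$. Then $\spath(z_j,p)$ turns at both vertices, say first at $u$. For any $q\in E_{u'}$, the path $\spath(z_j,q)$ agrees with this path up to $u'$. So $\theta_u(q)=\theta_u(p)$, and $q\in E_u$. Thus the sets $E_u$ are nested or disjoint. We keep the maximal ones, which we find by sorting their arcs. For $Y_{\beta,j}$ we omit $R_u(\beta)$ and $L_u(\beta)$.

For the last claim, let $w,w'\in E_u$. The heavy arcs $A(S(u,w))$ and $A(S(u,w'))$ leave $u$ in the same direction. The shorter one lies in $Q$ and is hidden from $w'$. It is not old, since $Q$ is not, so its value is at least $\beta$.
\end{proof}

We call each of these collections of disjoint shadows a \emph{family} of \emph{level} $\beta$. The total number of families is
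\[
K\le\sum_{\beta=1}^k\frac{4k}\beta=\oo(k\log n).
\]
A member of the family of some $X_{\beta,j}$ is \emph{rooted} if it contains $o$. There are at most $K$ rooted shadows.

\begin{lemma}\label{lem:push}
Let $w$ lie on a ray $(r,a]$, with $G(w)\ge\alpha$. Suppose that $w'\in[w,a]$ belongs to every rooted shadow of level below $\alpha$ that contains $w$. Then $G(w')\ge\alpha$.
\end{lemma}

\begin{proof}
The point $w$ lies on $\spath(o,w')$. By Lemma~\ref{lem:shadow}(2), a shadow that contains $w$ but not $o$ contains $w'$. So whenever $\beta<\alpha$ and $w\in X_{\beta,j}$, the two points lie in the same shadow of $X_{\beta,j}$.

Let $Q$ be an inner gap of $w$ with $\beta=\min\{f(Q),\alpha-1\}\ge1$. Apply Lemma~\ref{lem:family} to the first marker of level $\beta$ in $Q$. We get an interval $Q'\subseteq Q$ of value at least $\beta$ that is hidden from $w'$. Since $Q'\subseteq I(w)=I(w')$, it lies in an inner gap of $w'$. The intervals $Q'$ obtained from different gaps are disjoint. Hence $G(w')\ge G_\alpha(w)\ge\alpha$.
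\end{proof}

\section{Algorithm for Maximum Witness Set}\label{sec:alg}

\begin{definition}
A \emph{track} of round $\alpha$ is the far arc of a sector, or the base $c$ of a rooted shadow $E$ of level below $\alpha$. The \emph{height} of a point $p$ of a far arc is $G_\alpha(p)$. The height of $p\in c$ is the limit of $G_\alpha(w)$ as $w$ tends to $p$ within $E$.
\end{definition}

The next lemma shows that this limit exists at all but finitely many points.

\begin{lemma}\label{lem:height}
Apart from interval endpoints, a family contributes its sign in~\eqref{eq:weight} to the height on at most two intervals of $c$, and contributes zero elsewhere on $c$. These intervals can be found in $\oo(\log n)$ time.
\end{lemma}

\begin{proof}
Shift the line of $c$ into $E$ by a small $\varepsilon>0$. Let $c_\varepsilon$ be its part between the two edges of $E\cup c$ adjacent to $c$. The ends of $c_\varepsilon$ lie on $\bd$, just inside $A(E)$. Only the members that contain these ends meet $c_\varepsilon$, and we find them by binary search among the arcs of the family.

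A member that contains both ends contains $c_\varepsilon$. A member that contains one end contains the part of $c_\varepsilon$ from that end to its own base, which is then not parallel to $c$. Letting $\varepsilon\to0$ gives the intervals. Now let $p$ be an interior point of $c$ that is not an endpoint of these intervals. No base of the family runs from $p$ into $E$, since it would cross $c_\varepsilon$ near $p$. So the contribution is constant on a small half-disc around $p$ in $E$.
\end{proof}

The \emph{breakpoints} of a track are its ends, together with the endpoints of these intervals (on a base) or of the arcs of all members (on a far arc). They divide the track into open \emph{pieces} of constant height. A piece is \emph{good} if its height is at least $\alpha$.

By Lemma~\ref{lem:shadow}(3), a shortest path from $o$ meets the base of a rooted shadow $E$ at most once, and it arrives there from within $E$. So all but finitely many points of a track lie on rays, and the ray through a point of a good piece contains a point of weight at least $\alpha$. Near each of its ends, a piece stays in one sector and is parametrized by the direction $\theta$.

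\paragraph{Obtaining the records.}
On each track with a good piece, consider the start of the first good piece and the end of the last good piece. At each of the two, take the limit of $I(p)$ as $p$ approaches from within the piece. The limit exists because $I(\theta)$ is monotone. One point location and one ray shot compute it. Limits from the same sector are nested, and we put the smallest from each sector into $\cJ_\alpha$. With it we store the open interval of directions covered by its piece in that sector. Thus $|\cJ_\alpha|=\oo(\rho)$, and every record has a terminal as an endpoint.

\begin{lemma}\label{lem:valid}
The set $\cJ_\alpha$ is valid.
\end{lemma}

\begin{proof}
Every record is a limit of spans of points of weight at least $\alpha$. This gives the first condition of Definition~\ref{def:valid}.

For the second, let $G(w)\ge\alpha$. After excluding finitely many lines, we may assume that $w$ lies on a ray $(r,a]$ that contains no breakpoint. If $a$ lies in every rooted shadow of level below $\alpha$ that contains $w$, put $p=a$. Then $G(p)\ge\alpha$ by Lemma~\ref{lem:push}. Otherwise let $p$ be the first point of $[w,a]$ outside one of these shadows, say $E$. Then $p$ is on the base of $E$, and Lemma~\ref{lem:push} gives weight at least $\alpha$ on $[w,p)\subseteq E$. In both cases $p$ lies in a good piece of a track, and $I(p)=I(w)$.

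If $p_1$ and $p_2$ lie on this track on either side of $p$, then $I(p)$ contains $I(p_1)$ or $I(p_2)$. On a far arc this follows from monotonicity. On a base it is trivial if $p$ sees $o$, and otherwise it follows from Lemma~\ref{lem:three} applied to the gap containing $o$. Let $p_1$ tend to the start of the first good piece and $p_2$ to the end of the last, from within these pieces. The closed interval $I(w)$ contains one of the two limits, and hence a record.
\end{proof}

\begin{algorithm}[ht]
\caption{Maximum witness set}\label{alg:main}
Build the query structures and the sectors, and give every far arc height $1$\;
\For{$\alpha=1,2,\dots$}{
  Compute $\cJ_\alpha$ from the first and last good pieces of the tracks\;
  Compute row $\alpha$ by~\eqref{eq:rec} and its mirror image\;
  \lIf{$R_{-1}(\alpha)=\infty$}{\Return \textsc{Place}$(-1,n+1,\alpha-1)$}
  Compute the markers and the families of level $\alpha$\;
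  Add the new families to the existing tracks\;
  Create a track for each new rooted shadow and add all families to it\;
}
\end{algorithm}

\paragraph{Placing the witnesses.}
The procedure \textsc{Place}$(x,y,\alpha)$ takes a terminal $x$ and a number $y>R_x(\alpha)$. It outputs a witness set of size at least $\alpha$ with spans in $(x,y)$. For $\alpha=0$ it does nothing. Otherwise it finds a record in some $\cJ_\gamma$ that attains~\eqref{eq:rec}, using one binary search for each $\gamma$. This record lies in the open interval $U=(R_x(\alpha-\gamma),y)$.

Let $r$ be the apex of its sector. Since $r\in U$, the condition $I(\theta)\subseteq U$ restricts only the other endpoint of $I(\theta)$. It is either vacuous, or says that one endpoint $t$ of $U$ lies in the gap containing $o$. The latter means that the ray lies in $S(r,t)$, which is a strict inequality on $\theta$ found by one query. It holds for the stored directions close to the limit, so we can choose a stored direction that satisfies it.

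At most two members of each family meet the chosen ray. We can therefore evaluate~\eqref{eq:weight} along it, and find a point $w$ with $G_\gamma(w)\ge\gamma$, in $\oo(K\log n)$ time. We output $w$ and call \textsc{Place}$(x,\min I(w),\alpha-\gamma)$. The gaps of $w$ are the maximal arcs $A(S(u,w))$, and we compute them in $\oo(\rho\log n)$ time. For each inner gap $Q$, we read $f(Q)$ from the table entries of its anchor. We then place $f(Q)$ witnesses in $Q$ with the procedure or its mirror image.

Each recursive call is on an interval of smaller value than $(x,y)$. By induction and Lemma~\ref{lem:nest}, the output is a witness set of size at least $(\alpha-\gamma)+G(w)\ge\alpha$.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} returns a maximum witness set. Apart from the evaluation of~\eqref{eq:rec}, it takes $\oo(n+\rho k\log^3\rho)$ time.
\end{lemma}

\begin{proof}
By induction on $\alpha$, Lemmas~\ref{lem:valid} and~\ref{lem:rec} show that all records and rows are correct. So the loop stops in round $k+1$, and \textsc{Place} returns $k$ witnesses.

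We keep the pieces in balanced search trees with lazy additions and subtree maxima. One tree serves all of $\bd$, and each base track has its own. In $\oo(\log n)$ time such a tree inserts a breakpoint, adds a number to a range, or finds the first or last good piece in a range.

Building the families and adding them to $\bd$ takes $\oo(K\rho\log n)$ time. Adding every family to every base track takes $\oo(K^2\log n)$ time by Lemma~\ref{lem:height}. Each set $\cJ_\alpha$ takes $\oo((\rho+K)\log n)$ time, including sorting it by left endpoints and computing suffix minima of the right endpoints. Each output point takes the same time. The total is $\oo(n+\rho k\log^3n)$. If $\rho^3\le n$ this is $\oo(n)$, and otherwise $\log n=\oo(\log\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\alpha$ and $\gamma$. The numbers $R_x(\alpha-\gamma)$ are sorted by $x$. One merge with the sorted set $\cJ_\gamma$ therefore evaluates this part of~\eqref{eq:rec} for all terminals in $\oo(\rho)$ time. There are $\oo(k^2)$ pairs $(\alpha,\gamma)$, and Lemma~\ref{lem:time} covers the remaining work.
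\end{proof}

\section{A Subcubic Algorithm}\label{sec:fast}

We use the following theorem of D\"urr~\cite{Dur23}, which extends work of Chi, Duan, Xie, and Zhang~\cite{CDXZ22}. Let $\mu\ge0$ be fixed. Suppose that two $m\times m$ matrices have nonnegative integer entries of size $\oo(m^\mu)$, and that the rows of the second are nondecreasing. Then a randomized algorithm computes their min-plus product in time $m^{(2+\mu+\omega)/2+o(1)}$.

In this section $\oo^*$ hides a factor $\rho^\varepsilon$, for an arbitrarily small fixed $\varepsilon>0$. For dimension $\oo(\rho)$ and entries $\oo(s)$ with $s\le\rho$, a product thus takes $\oo^*(T_s)$ time, where $T_s=\rho^{1+\omega/2}s^{1/2}$. The records have too many distinct endpoints for a single product. We group the endpoints into buckets, as in Matou\v sek's algorithm for dominance products~\cite{Mat91}.

\begin{lemma}\label{lem:block}
Let $B$ and $\Gamma$ be sets of $s\le\rho$ consecutive positive integers. Suppose that the rows $\beta\in B$ and the sets $\cJ_\gamma$ with $\gamma\in\Gamma$ are known. Then the numbers
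\[
U_x(\alpha)=\min\{\,b:\ \beta\in B,\ \gamma\in\Gamma,\ \beta+\gamma\ge\alpha,\ [a,b]\in\cJ_\gamma,\ a>R_x(\beta)\,\}
\]
can be computed for all terminals $x$ and all $\alpha\in B+\Gamma$ in $\oo^*(\rho^{1+\omega/4}s^{5/4})$ time.
\end{lemma}

\begin{proof}
The claimed bound is $\oo^*((\rho s^2T_s)^{1/2})$. If $\rho s^2\le T_s$, direct evaluation is fast enough. Otherwise put $g=\lceil(\rho s^2/T_s)^{1/2}\rceil\le s$.

Replace the terminals, the record endpoints and the finite $R_x(\beta)$ by their ranks, giving equal numbers equal ranks. Let $F(x,y)$ be the largest $\beta\in B$ with $R_x(\beta)+1\le y$, or $-\infty$ if there is none. It is nondecreasing in $y$, and we evaluate it by binary search. The \emph{score} for $x$ of a record $[a,b]\in\cJ_\gamma$ is $F(x,a)+\gamma$. Then $U_x(\alpha)$ is the least right endpoint of a record with score at least $\alpha$.

Sort the $\oo(\rho s)$ record endpoints with multiplicity. Let $D$ consist of every $\lceil s/g\rceil$-th of them, all terminals, and the least and greatest ranks. Then $|D|=\oo(\rho g)$. A \emph{bucket} is the open interval between consecutive elements of $D$. It contains at most $s/g$ endpoints.

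We first compute, for each $x$ and each $y'\in D$, the largest score $V(x,y')$ of a record with $b\le y'$. Let $C(y,y')$ be the largest $\gamma\in\Gamma$ for which $[y,y']$ contains a record of $\cJ_\gamma$, or $-\infty$. We do three things.
\begin{enumerate}
\item For all $x$ and all $y'\in D$, compute $\max_y(F(x,y)+C(y,y'))$ over the terminals $y$.
\item For all $x$ and all terminals $y'$, compute the same maximum over $y\in D$.
\item For all $x$ and $\beta$ such that $R_x(\beta)+1$ lies in a bucket, compute the score for $x$ of each record $[a,b]$ with $a$ in that bucket. Assign it to the least $y'\in D$ with $y'\ge b$.
\end{enumerate}
Every number obtained for $(x,y')$ is at most $V(x,y')$. Conversely, consider a record $[a,b]$. If $a$ is a terminal, step~1 accounts for its score. Otherwise $b$ is a terminal. Let $y$ be the largest element of $D$ with $y\le a$. If $F(x,y)=F(x,a)$, step~2 accounts for the score. If not, some $R_x(\beta)+1$ lies in $(y,a]$, and step~3 does. So prefix maxima over $y'$ give $V$.

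Given $x$ and $\alpha$, find the least $y'\in D$ with $V(x,y')\ge\alpha$. If there is none, $U_x(\alpha)=\infty$. Otherwise $U_x(\alpha)$ is $y'$ or lies in the bucket just before it, and we scan that bucket.

These scans and step~3 take $\oo^*(\rho s^2/g)$ time. Steps~1 and~2 split into $\oo(g)$ max-plus products of dimension $\oo(\rho)$. Their matrices are built in $\oo^*(\rho^2g)$ time by binary searches and prefix maxima. Subtract $\min B$ from $F$ and $\min\Gamma$ from $C$, and replace $-\infty$ by $-2s$, so that a negative sum stands for $-\infty$. The rows of $C$ are nondecreasing. After negating, shifting, and reversing the columns of $C$, D\"urr's theorem applies. The total time is $\oo^*(gT_s+\rho s^2/g)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
The records of a round depend on the earlier rows, so~\eqref{eq:rec} must be evaluated online. We use the doubling scheme of Fischer and Stockmeyer~\cite{FS74}. The term $\gamma=\alpha$ is computed directly. The other terms correspond to pairs $(\beta,\gamma)$ of positive integers with $\beta+\gamma=\alpha$. All such pairs are covered by the squares
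\[
[s,2s)\times[js,(j+1)s),\qquad s=1,2,4,\dots,\quad j\ge1,
\]
and their transposes. We apply Lemma~\ref{lem:block} to such a square after round $(j+1)s-1$. At that time its input is known. Its output is not needed earlier, because all its pairs have $\beta+\gamma\ge(j+1)s$.

Every $b$ in the definition of $U_x(\alpha)$ satisfies $b\ge R_x(\beta+\gamma)\ge R_x(\alpha)$, and every remaining term of~\eqref{eq:rec} occurs in some square. So $R_x(\alpha)$ is the least of the numbers computed for it.

We process $\oo(k/s)$ squares of side $s\le k$. The total time is
\[
\sum_s\frac ks\cdot\oo^*(\rho^{1+\omega/4}s^{5/4})=\oo^*(\rho^{1+\omega/4}k^{5/4}).
\]
Lemma~\ref{lem:time} covers the rest. Finally, $k\le\rho$ and $(9+\omega)/4<2.85$.
\end{proof}

\section{A Matching Lower Bound for Combinatorial Algorithms}\label{sec:lower}

Following Ne\v set\v ril and Poljak~\cite{NP85}, we view a $3t$-clique as three mutually adjacent $t$-cliques. We select one clique from each of three lists by a noncrossing structure, as Abboud, Backurs, and Vassilevska Williams~\cite{ABV18} do for RNA folding. We first show that polygons can express a discrete packing problem, and then encode cliques in that problem.

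\subsection{From beams to polygons}

\begin{definition}
A \emph{beam instance} has \emph{slots} $1,\dots,M$, some of which hold one \emph{device} each. The other slots are \emph{free}. The device in slot $a$ has a \emph{width} $\ell\in\{1,2,3\}$ and a \emph{range} $J$. The range is an interval of at least $\ell$ slots, at distance at least $100|J|$ from $a$. A \emph{beam} of the device consists of $a$ and a \emph{run} of $\ell$ consecutive slots of $J$.

A \emph{packing} is a set of disjoint beams, no two of which cross. Here two beams \emph{cross} if four slots in increasing order belong to them alternately. A packing is \emph{clean} if its runs use only free slots and no two runs are adjacent.
\end{definition}

\begin{lemma}\label{lem:beams}
From a beam instance one can construct in $\oo(M)$ time a simple polygon with between $2M$ and $4M$ vertices and integer coordinates of size $\oo(M^4)$, with the following properties. Every witness set of size at least two yields a packing of the same size. Every clean packing yields a witness set of the same size.
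\end{lemma}

\begin{proof}
Let $q(x)=(x,x^2)$ and $\eta=1/(12M)$. The \emph{room} is the convex hull of the points $q(j\pm\eta)$ for $1\le j\le M$. The \emph{door} of the device in slot $a$ is the edge $[q(a-\eta),q(a+\eta)]$. Assume that its range $J$ lies to the right of $a$; the other case is the mirror image. Put
\[
\Delta=\min J-a,\qquad\lambda=\frac{\ell+1/4}{\Delta},\qquad\xi=a-\eta-\frac{2\eta}{\lambda}.
\]
Then $0<a-\xi\le1/4$. For $x\in[\min J-5/8,\ \max J-\ell+3/8]$, let $w_x$ be the point with abscissa $\xi$ on the line through $q(a+\eta)$ and $q(x)$. These points form a vertical segment, possibly a single point, strictly behind the line of the door. The \emph{chamber} of the device is the convex hull of this segment and the door. The chambers lie in disjoint vertical strips and meet the room only in their doors. Their union with the room is our polygon. All coordinates are $\oo(M^2)$ and have a common denominator of size $\oo(M^2)$, so scaling makes them integers of size $\oo(M^4)$.

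The line through $q(x_1)$ and $q(x_2)$ contains $(\xi,y)$ exactly when $(x_1-\xi)(x_2-\xi)=\xi^2-y$. So the line through $w_x$ and $q(a-\eta)$ meets the parabola again at $q(x')$, where $x'-x=\lambda(x-\xi)$. Since $|x-\xi-\Delta|\le|J|\le\Delta/100$, we get
\[
\ell+\tfrac18\le x'-x\le\ell+\tfrac38 .
\]
The part of the room seen from $w_x$ is its intersection with the convex hull of the door and $q([x,x'])$. The interval $[x,x']$ stays within distance $3/4$ of $J$. Hence $w_x$ sees the vertices $q(j-\eta)$ for a run of $\ell$ slots $j\in J$.

Consider a witness set of size at least two. Every point sees some point of the convex room, so no witness is in the room. Each chamber is convex and holds at most one witness. A witness $w$ in a chamber lies in the triangle spanned by the door and some $w_x$. If $w_x$ sees a point $p$ of the room, then this triangle and the triangle spanned by the door and $p$ have a convex union. So $w$ sees $p$ too. Thus $\Tr(w)$ contains $q(j-\eta)$ for all slots $j$ of some beam of the device. The trace of each witness lies in a single gap of every other witness, so these beams form a packing.

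Conversely, take a clean packing. For a run that starts at slot $j$, choose the point $w_x$ with $x=j-5/8$. Then $[x,x']$ stays within distance $3/4$ of the run. The sets $[a-\eta,a+\eta]\cup[x,x']$ of different beams are therefore disjoint and do not cross, so their images under $q$ have disjoint convex hulls. As the runs use free slots, no such hull meets the door of another device. Each chosen point thus sees only its own chamber and the part of the room in its own hull. The chosen points form a witness set.
\end{proof}

\subsection{From cliques to beams}

Consider a graph on the vertices $1,\dots,N$. Call two $t$-cliques \emph{adjacent} if each vertex of one is adjacent to each vertex of the other. Adjacent cliques are disjoint. Suppose that we are given $m$ triples of lists, where each list has $s$ cliques of size $t$. A \emph{solution} consists of three mutually adjacent cliques, one from each list of the same triple.

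Put $d=2N$ and $H=9sd$. We use six \emph{walls} $V_0,\dots,V_5$, in this order, with indices modulo $6$. Each wall is an interval of slots divided into $m$ \emph{sections} of the same length $\Theta(sN)$. Between consecutive walls we leave $100$ wall lengths of free slots. A device in section $i$ always has its range in section $i$ of another wall. Slots not mentioned below are free.

Section $i$ of the \emph{main walls} $V_0,V_2,V_4$ encodes the three lists of triple $i$. The list $C_1,\dots,C_s$ is laid out as
\[
\mathsf b^H\ \bigl(\mathsf b^d\,[C_1]\,\mathsf f^d\bigr)\cdots\bigl(\mathsf b^d\,[C_s]\,\mathsf f^d\bigr)\ \mathsf f^H .
\]
Here $\mathsf b$ is a \emph{backward pin} and $\mathsf f$ is a \emph{forward pin}. A pin is a device of width $1$ whose range is a single slot, its \emph{target}. The target is on the previous wall for $\mathsf b$ and on the next wall for $\mathsf f$. A section of an odd wall lists the targets of the forward pins in reverse order, and then those of the backward pins in reverse order, using every second slot.

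The \emph{block} $[C]$ is
\[
B_1\,\mathsf p\,B_2\,\mathsf p\cdots\mathsf p\,B_N\ \ \mathsf e_N\circ\mathsf e_{N-1}\circ\cdots\circ\mathsf e_1 .
\]
\begin{itemize}
\item The \emph{bin} $B_v$ consists of three free slots if $v$ is adjacent to all vertices of $C$, and of two otherwise. Each $\circ$ is one free slot.
\item The device $\mathsf e_v$ has width $3$ if $v\in C$ and width $2$ otherwise. Its range is all of section $i$ of the next main wall.
\item Each device $\mathsf p$ has width $1$. Its range is all of section $i$ of the previous main wall.
\end{itemize}
A block has $d-1$ devices. So section number $i$ has $6H$ pins in the groups $\mathsf b^H$ and $\mathsf f^H$, and fewer than $H$ other devices.

\begin{lemma}\label{lem:clique}
Let $\tau=3(2H+d(s+2)-1)$. Every packing has fewer than $7H$ beams. If there is a solution, there is a clean packing of size $\tau$. If there is a packing of size at least $\tau$, there is a solution.
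\end{lemma}

\begin{proof}
Two disjoint beams of this instance avoid crossing exactly when they obey the following rules.
\begin{itemize}
\item If they join the same two walls, they appear in opposite orders on these walls.
\item If they join $V_a$ to $V_{a+e}$ and to $V_{a+e'}$, where $1\le e<e'\le5$, then the second precedes the first on $V_a$.
\end{itemize}
Beams without a common wall never cross, because the nine pairs of walls in use form a hexagon with an inscribed triangle.

By the first rule, all beams of a packing between two given walls have the same section number. The number of devices for a given pair of walls is the same for each section number. So a packing has fewer than $7H$ beams.

Given a solution, take its three blocks. In their sections, use all backward pins before the block, all devices in the block, and all forward pins after it. Send $\mathsf e_v$ into the bin $B_v$ of the next block, where it fits by adjacency. Send the device $\mathsf p$ between $B_v$ and $B_{v+1}$ to the slot between $\mathsf e_{v+1}$ and $\mathsf e_v$ of the previous block. Both rules hold, the packing is clean, and its size is $\tau$.

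Now take a packing of size at least $\tau\ge6H$. It has a beam between $V_a$ and $V_{a+1}$ for every $a$, since otherwise it would have fewer than $6H$ beams. Let $i_a$ be the section number of these beams. The second rule gives $i_a\le i_{a+1}$ for all $a$ modulo $6$. So all six numbers are equal.

Fix a main wall. By the second rule, every beam between main walls that touches it does so after its last used backward pin and before its first used forward pin. Let the blocks between these two pins be numbered $x,\dots,x+b-1$. The layout forces $b\ge1$. The number of devices used on this wall is at most
\[
(H+dx)+b(d-1)+\bigl(H+d(s-x-b+2)\bigr)=2H+d(s+2)-b .
\]
So on all three main walls we have $b=1$ and equality. The pins on both sides of the selected block are therefore used, and so are all devices in it.

It follows that the runs of $\mathsf e_1,\dots,\mathsf e_N$ lie on free slots of the next selected block. They have length at least two, so they lie in bins, at most one in each bin. By the first rule, $\mathsf e_v$ lands in $B_v$. If $v$ belongs to the clique of the sending block, then $B_v$ has three slots, so $v$ is adjacent to the whole clique of the receiving block. The three selected cliques form a solution.
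\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
List the at most $N^t$ cliques of size $t$; we may assume that there is one. Put $\sigma=3\delta/(1+2\delta)\le1$, $s=\lceil N^{\sigma t}\rceil$, and $g=\lceil N^{(1-\sigma)t}\rceil$. Distribute the cliques over $g$ lists of length $s$, repeating cliques if necessary, and use all $m=g^3$ ordered triples of lists. There is a solution exactly when the graph has a $3t$-clique.

The beam instance has $\oo(g^3sN)=\oo(N^{3t/(1+2\delta)+1})$ slots. Append free slots until $M\ge(7H)^{1/\delta}$. Then $M=\oo(N^{3t/(1+2\delta)+1/\delta})$, and the whole construction takes $\oo(M)$ time. By Lemmas~\ref{lem:beams} and~\ref{lem:clique}, the resulting polygon has $n=\Theta(M)$ and $k<7H\le n^\delta$. Moreover, $k\ge\tau$ exactly when the graph has a $3t$-clique. One run of the assumed algorithm decides this in $\oo(M^c)$ time.
\end{proof}

\begin{thebibliography}{DFMPS19}

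\bibitem[ABV18]{ABV18}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
If the current clique algorithms are optimal, so is Valiant's parser.
\emph{SIAM J. Comput.} 47(6), 2018.

\bibitem[ADV+25]{ADVXXZ25}
J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou.
More asymmetry yields faster matrix multiplication.
In \emph{Proc. SODA}, 2025.

\bibitem[AMP10]{AMP10}
Y.~Amit, J.~S.~B. Mitchell, and E.~Packer.
Locating guards for visibility coverage of polygons.
\emph{Int. J. Comput. Geom. Appl.} 20(5), 2010.

\bibitem[CDXZ22]{CDXZ22}
S.~Chi, R.~Duan, T.~Xie, and T.~Zhang.
Faster min-plus product for monotone instances.
In \emph{Proc. STOC}, 2022.

\bibitem[Cha91]{Cha91}
B.~Chazelle.
Triangulating a simple polygon in linear time.
\emph{Discrete Comput. Geom.} 6, 1991.

\bibitem[DDJ+25]{DDJPR25}
U.~Das, B.~Dutta, S.~Jana, D.~Pal, and S.~Roy.
Witness set in monotone polygons: exact and approximate.
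arXiv:2511.10224, 2025.

\bibitem[DFM+19]{DFMPS19}
O.~Daescu, S.~Friedrichs, H.~Malik, V.~Polishchuk, and C.~Schmidt.
Altitude terrain guarding and guarding uni-monotone polygons.
\emph{Comput. Geom.} 84, 2019.

\bibitem[DMR26]{DMR26}
U.~Das, S.~Mondal, and S.~Roy.
Witness set in weak visibility polygons is polynomial-time solvable.
arXiv:2609.24460, 2026.

\bibitem[D\"ur23]{Dur23}
A.~D\"urr.
Improved bounds for rectangular monotone min-plus product and applications.
\emph{Inf. Process. Lett.} 181, 2023.

\bibitem[FS74]{FS74}
M.~J. Fischer and L.~J. Stockmeyer.
Fast on-line integer multiplication.
\emph{J. Comput. Syst. Sci.} 9, 1974.

\bibitem[Gav73]{Gav73}
F.~Gavril.
Algorithms for a maximum clique and a maximum independent set of a circle graph.
\emph{Networks} 3, 1973.

\bibitem[GH89]{GH89}
L.~J. Guibas and J.~Hershberger.
Optimal shortest path queries in a simple polygon.
\emph{J. Comput. Syst. Sci.} 39, 1989.

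\bibitem[GHL+87]{GHLST87}
L.~J. Guibas, J.~Hershberger, D.~Leven, M.~Sharir, and R.~E. Tarjan.
Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons.
\emph{Algorithmica} 2, 1987.

\bibitem[JPR26]{JPR26}
S.~Jana, D.~Pal, and S.~Roy.
A polynomial-time algorithm for maximum witness set.
arXiv:2611.21498, 2026.

\bibitem[JPRR26]{JPRR26}
S.~Jana, D.~Pal, B.~Roy, and S.~Roy.
Witness set: a visibility problem in $\mathsf{NP}\cap\mathsf{XP}$.
arXiv:2605.01592, 2026.

\bibitem[Mat91]{Mat91}
J.~Matou\v sek.
Computing dominances in $E^n$.
\emph{Inf. Process. Lett.} 38, 1991.

\bibitem[NP85]{NP85}
J.~Ne\v set\v ril and S.~Poljak.
On the complexity of the subgraph problem.
\emph{Comment. Math. Univ. Carolin.} 26, 1985.

\bibitem[Rec26]{Rect26}
Rectangular $k$-wise matrix multiplication, triangle listing, and unified fine-grained refutations.
arXiv:2612.27091, 2026.

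\end{thebibliography}
\end{document}
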